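\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\rad}{\mathrm{rad}}

\title[Maximal function characterizations of local Hardy spaces]{A short proof of the maximal function characterizations of local Hardy type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bui, Duong and Ly showed that the local Hardy spaces $h^p$, $0<p\le1$, of a nonnegative self-adjoint operator with Gaussian heat kernel bounds can be defined equivalently by atoms, by the nontangential maximal function or by the radial maximal function. We give a short proof of this theorem in which only maximal functions of the heat extension occur. The radial maximal function controls the nontangential one by the semigroup law, and the atoms are integrals of a single differential identity over regions between Lipschitz graphs. The same construction gives their theorems on critical functions and perturbed operators, with no localization argument.
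\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to simplify the proofs of the main results of Bui, Duong and Ly \cite{BDL} on local Hardy spaces.

On $\mathbb R^n$ the space $H^p$, $0<p\le 1$, can be described by radial maximal functions, by nontangential maximal functions and by atoms; see \cite{FS,C,CW,W}. Goldberg \cite{Go} obtained the local counterpart. Now let $\LL$ be a nonnegative self-adjoint operator with Gaussian heat kernel bounds on a space $X$ of homogeneous type. The three descriptions of the global spaces of $\LL$ were shown to agree by Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{DKKP} under additional hypotheses, and by Song and Yan \cite{SY1,SY2} without them. The central theorem of \cite{BDL} is the local statement
\begin{equation}\label{intro1}
h^{p,q}_{\LL,at,M}(X)\equiv h^p_{\LL,\max}(X)\equiv h^p_{\LL,\rad}(X).
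\end{equation}
Later work treats spaces of finite measure \cite{BDL2}, local spaces defined without an operator \cite{HYY}, and ball quasi-Banach function spaces \cite{LZ}.

The proofs in \cite{SY2,BDL,BDL2} share a plan. A first reproducing formula is used to compare the maximal functions of $\varphi(t\sqrt\LL)f$ for different Schwartz functions $\varphi$, and to pass from radial to nontangential ones. A second reproducing formula is then cut along the level sets of an auxiliary maximal function of large aperture. The pieces are estimated by distinguishing the positions of a point relative to several sets. Our proof of \eqref{intro1} rests instead on three observations about $u_t=e^{-t^2\LL}f$.

\begin{enumerate}[(i)]
\item The passage from the radial to the nontangential maximal function needs no reproducing formula. The identity $u_t=e^{-3t^2\LL/4}u_{t/2}$ is enough.
\item There are operators $\Phi_t$ and $\Psi_t$, both with kernels supported in $d(x,y)\le t/2$, such that $\Psi_t$ is divisible by $\LL^M$, $\Phi_tu_t\to f$ as $t\to0$, and
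\[
-t\partial_t(\Phi_tu_t)=\Psi_tu_t .
\]
Thus the integrand of the reproducing formula \emph{and its primitive} are local averages of $u$ itself. No comparison of Schwartz functions or of apertures is required.
\item It follows that the integral of this formula over a region $E$ between two Lipschitz graphs is bounded by $C\sup_E|u|$. Maxima and minima of Lipschitz functions are Lipschitz, so this one estimate bounds every atom. It also bounds the partial sums, which gives convergence in $L^2$.
\end{enumerate}

The second part of \cite{BDL} replaces the scale $1$ by a critical function $\rho$, following work on Schr\"odinger operators such as \cite{DZ,YZ}. There the results are reduced to \eqref{intro1} by a partition of unity and commutator estimates. Here $\rho$ only supplies one more Lipschitz graph, so we construct the atoms once, for general $\rho$. We obtain all four main theorems of \cite{BDL} in their full ranges of parameters. The verification of the hypotheses for particular operators, in Sections 6 and 7 of \cite{BDL}, is not revisited.

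Several ingredients are borrowed. Cutting a reproducing formula along tents over level sets, and telescoping in $t$, is Calder\'on's idea \cite{C}. Its adaptation to operators, including the successive removal of the regions attached to Whitney balls, comes from \cite{SY1,SY2} (see also \cite{DKKP}); these papers and \cite{BDL,BDL2} are the closest to ours. The absorption of a power of a Peetre maximal function is the argument of Str\"omberg and Torchinsky \cite[Chapter V]{ST}, also used in \cite{DKKP,SY2,BDL}. Lemmas \ref{lem-cover}, \ref{lem-kernel} and \ref{lem-atoms} are standard, and are proved for completeness. What we contribute is (i)--(iii) and their use for variable $\rho$. Apart from textbook analysis, the only result quoted without proof is the finite propagation speed of the wave equation.

Section \ref{sec-main} states the theorems and Section \ref{sec-prelim} prepares the tools. The equivalence \eqref{intro1} is proved in Section \ref{sec-L}, and the other three theorems in Section \ref{sec-rho}.

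We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the constants in the hypotheses and on fixed parameters. A ball $B$ has centre $x_B$ and radius $r_B$. The Hardy--Littlewood maximal operator is denoted by $\MM$.

\section{Statement of main results}\label{sec-main}

Let $(X,d)$ be a metric space with a Borel measure $\mu$. We assume that the volumes $V(x,r)=\mu(B(x,r))$ of open balls are positive and finite, and that
\begin{equation}\label{doubling}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad \lambda\ge1 .
\end{equation}
The assumption $\mu(X)=\infty$ of \cite{BDL} will not be needed. Throughout,
\[
0<p\le1,\qquad q\in[1,\infty]\cap(p,\infty],\qquad M\in\{1,2,\dots\}.
\]

Given a class of atoms, the atomic quasi-norm of $f\in L^2(X)$ is the infimum of $(\sum|\lambda_j|^p)^{1/p}$ over all expansions $f=\sum\lambda_ja_j$ into atoms that converge in $L^2(X)$. Given a maximal operator $T$, the maximal quasi-norm is $\|Tf\|_p$. In either case the Hardy space is the completion of the set of $f\in L^2(X)$ with finite quasi-norm. To identify two such spaces it therefore suffices to compare their quasi-norms on $L^2(X)$. The sign $\equiv$ means equality with equivalent quasi-norms.

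\subsection{Local Hardy spaces associated to operators}
Consider the following hypotheses.
\begin{enumerate}
\item[(A1)] The operator $\LL$ is self-adjoint and nonnegative on $L^2(X)$.
\item[(A2)] For $t>0$ the operator $e^{-t\LL}$ has a kernel satisfying
\[
|\widetilde p_t(x,y)|\le\mathcal G_t(x,y):=\frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{ct}\Big).
\]
\end{enumerate}
The constants in $\mathcal G_t$ may change between occurrences. For measurable $\rho:X\to(0,\infty]$ put
\[
f^*_{\LL,\rho}(x)=\sup_{0<t<\rho(x)}\ \sup_{d(x,y)<t}|e^{-t^2\LL}f(y)|,\qquad
f^+_{\LL,\rho}(x)=\sup_{0<t<\rho(x)}|e^{-t^2\LL}f(x)| .
\]
These define the spaces $h^p_{\LL,\max,\rho}(X)$ and $h^p_{\LL,\rad,\rho}(X)$.

\begin{defn}
A $(p,q,M)_{\LL,\rho}$-atom is a function $a$ supported in a ball $B$, with $\|a\|_q\le\mu(B)^{1/q-1/p}$, which has the following property when $r_B<\rho(x_B)$. There is $b\in\mathcal D(\LL^M)$ such that $a=\LL^Mb$ and, for $0\le k\le M$, the function $\LL^kb$ is supported in $B$ and
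\[
\|(r_B^2\LL)^kb\|_q\le r_B^{2M}\mu(B)^{1/q-1/p}.
\]
\end{defn}

When $\rho\equiv1$ we drop it from the notation, and these atoms define $h^{p,q}_{\LL,at,M}(X)$. The principal theorem is the following.

\begin{thm}[\cite{BDL}]\label{thm1}
Assume {\rm(A1)}, {\rm(A2)} and $M>\frac n2(\frac1p-1)$. Then
\[
h^{p,q}_{\LL,at,M}(X)\equiv h^p_{\LL,\max}(X)\equiv h^p_{\LL,\rad}(X).
\]
\end{thm}

\subsection{Local Hardy spaces}
A $(p,q)$-atom is a function $a$ supported in a ball $B$, with $\|a\|_q\le\mu(B)^{1/q-1/p}$, and with $\int a\,d\mu=0$ if $r_B\le1$. These atoms define $h^{p,q}_{at}(X)$. Two more hypotheses relate them to $\LL$.
\begin{enumerate}
\item[(A3)] For some $\delta_1>0$, if $d(x,\bar x)\le(\sqrt t+d(x,y))/2$ then
\[
|\widetilde p_t(x,y)-\widetilde p_t(\bar x,y)|\le\big(d(x,\bar x)/\sqrt t\big)^{\delta_1}\mathcal G_t(x,y).
\]
\item[(A4)] $\int_X\widetilde p_t(x,y)\,d\mu(y)=1$ for $x\in X$ and $t>0$.
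\end{enumerate}

\begin{thm}[\cite{BDL}]\label{thm2}
Assume {\rm(A1)--(A4)} and $p>\frac n{n+\delta_1}$. Then
\[
h^{p,q}_{at}(X)\equiv h^p_{\LL,\max}(X)\equiv h^p_{\LL,\rad}(X).
\]
\end{thm}

\subsection{Local Hardy spaces associated to critical functions}
A measurable $\rho:X\to(0,\infty)$ is a \emph{critical function} if, for some $C_\rho\ge1$ and $k_0>0$,
\begin{equation}\label{critical}
\rho(y)\le C_\rho\,\rho(x)^{\frac1{k_0+1}}\big(\rho(x)+d(x,y)\big)^{\frac{k_0}{k_0+1}},\qquad x,y\in X.
\end{equation}
A $(p,q,\rho)$-atom is defined like a $(p,q)$-atom, except that $\int a\,d\mu=0$ is required when $r_B<\rho(x_B)/4$. These atoms define $h^{p,q}_{at,\rho}(X)$.

\begin{thm}[\cite{BDL}]\label{thm3}
Assume {\rm(A1)--(A4)} and $p>\frac n{n+\delta_1}$. For every critical function $\rho$,
\[
h^{p,q}_{at,\rho}(X)\equiv h^p_{\LL,\max,\rho}(X)\equiv h^p_{\LL,\rad,\rho}(X).
\]
\end{thm}

Finally, let $L$ be a second nonnegative self-adjoint operator, with heat kernel $p_t$, and put $q_t=p_t-\widetilde p_t$. The hypotheses on $L$ involve a critical function $\rho$ and exponents $\delta_2,\delta_3>0$.
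\begin{enumerate}
\item[(B1)] $|p_t(x,y)|\le C_N\big(1+\frac{\sqrt t}{\rho(x)}+\frac{\sqrt t}{\rho(y)}\big)^{-N}\mathcal G_t(x,y)$ for every $N>0$.
\item[(B2)] $|q_t(x,y)|\le\big(\frac{\sqrt t}{\sqrt t+\rho(x)}\big)^{\delta_2}\mathcal G_t(x,y)$.
\item[(B3)] If $d(x,\bar x)\le\min\{d(x,y)/4,\rho(x)\}$ then
\[
|q_t(x,y)-q_t(\bar x,y)|\le\min\Big\{\frac{d(x,\bar x)}{\rho(y)},\frac{d(x,\bar x)}{\sqrt t}\Big\}^{\delta_3}\mathcal G_t(x,y).
\]
\end{enumerate}
The global maximal functions $f^*_{L,\infty}$ and $f^+_{L,\infty}$ define $H^p_{L,\max}(X)$ and $H^p_{L,\rad}(X)$.

\begin{thm}[\cite{BDL}]\label{thm4}
Assume {\rm(A1)--(A4)}, {\rm(B1)--(B3)} and $p>\frac n{n+\delta_0}$, where $\delta_0=\min\{\delta_1,\delta_2,\delta_3\}$. Then
\[
h^{p,q}_{at,\rho}(X)\equiv H^p_{L,\max}(X)\equiv H^p_{L,\rad}(X).
\]
\end{thm}

\begin{rem}\upshape
(a) The definitions of $f^*_{\LL,\rho}$ and $f^+_{\LL,\rho}$ printed in \cite{BDL} pair $e^{-t^2\LL}$ with the range $t<\rho(x)^2$. The proofs there use heat times up to $\rho(x)^2$, and that is the normalization adopted above.

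(b) As the kernels need not be continuous, representatives must be chosen. We take kernels to be jointly measurable. For smooth $L^2$-valued functions of $t>0$, such as $e^{-t^2\LL}f$, we take the version that is smooth in $t$ at almost every point. Suprema may then be restricted to rational $t$. We discard without further comment the null set of points at which a kernel representation or the semigroup law fails for rational times.
\end{rem}

\section{A covering lemma, kernel estimates and a reproducing formula}\label{sec-prelim}

In this section and the next, $\LL$ satisfies (A1) and (A2). For $f\in L^2(X)$ we write $u_t=u(\cdot,t)=e^{-t^2\LL}f$. Put
\[
w_t(x,y)=1+\frac{d(x,y)}t,\qquad G^N_t(x,y)=\frac{w_t(x,y)^{-N}}{V(y,t)} .
\]
We have $w_t(x,z)\le w_t(x,y)w_t(y,z)$ and $V(x,t)\lesssim w_t(x,y)^nV(y,t)$. Hence, for every $N>0$,
\begin{equation}\label{G1}
\mathcal G_{s^2}(y,z)\lesssim G^N_t(y,z)\le w_t(x,y)^NG^N_t(x,z),\qquad t/2\le s\le t .
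\end{equation}
Summation over dyadic annuli gives
\begin{equation}\label{G2}
\int_XG_t^N(x,z)|g(z)|\,d\mu(z)\lesssim\MM g(x),\qquad N\ge2n+1 .
\end{equation}
In particular,
\begin{equation}\label{G3}
w_t(x,y)^{-N}|u(y,t)|\lesssim\MM f(x),\qquad N\ge 2n+1,
\end{equation}
so all the maximal functions of Section \ref{sec-main} are dominated by $\MM f$.

We use the following form of the Whitney covering lemma.

\begin{lem}\label{lem-cover}
Let $\tau:X\to[0,\infty)$ be $1$-Lipschitz. There is an at most countable family of disjoint balls $B(x_k,r_k/2)\subset\{\tau>0\}$ such that, whenever $\tau(y)>0$, we have $\tau(y)<5r_k-d(y,x_k)$ for some $k$.
\end{lem}

\begin{proof}
Take a maximal disjoint family of balls $B(x_k,r_k/2)$ with $r_k=\tau(x_k)>0$. It is at most countable since $\mu$ is $\sigma$-finite, and $\tau>0$ on each ball. If $\tau(y)>0$, then $B(y,\tau(y)/2)$ meets one of these balls, so
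\[
d(y,x_k)<\tfrac12(\tau(y)+r_k)\le r_k+\tfrac12d(y,x_k).
\]
Thus $d(y,x_k)<2r_k$ and $\tau(y)<3r_k$.
\end{proof}

\subsection{Kernel estimates}
Conditions (A1) and (A2) imply finite propagation speed: \emph{there is $\kappa>0$ such that $\langle\cos(s\sqrt\LL)g_1,g_2\rangle=0$ whenever the supports of $g_1,g_2\in L^2(X)$ are at distance greater than $\kappa|s|$.} See \cite[Theorem 3.4]{CS} and \cite[Section 3]{HLMMY}.

For an even Schwartz function $F$ write $F_t=F(t\sqrt\LL)$. Let $\BB$ be the class of such $F$ whose Fourier transform is supported in $[-\frac1{2\kappa},\frac1{2\kappa}]$. The method of the next lemma goes back to \cite{CGT}.

\begin{lem}\label{lem-kernel}
For every even Schwartz function $F$ and every $N>0$, the operator $F_t$ has a kernel with $|F_t(x,y)|\lesssim G_t^N(x,y)$. If $F\in\BB$, the kernel vanishes for $d(x,y)>t/2$, and so
\begin{equation}\label{local}
|F_tg(x)|\lesssim\sup_{d(x,y)\le t/2}|g(y)| .
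\end{equation}
\end{lem}

\begin{proof}
Fix an integer $m>n/4$. By (A2) and \eqref{doubling},
\[
|e^{-st^2\LL}g(x)|\lesssim(1+s^{-n/4})V(x,t)^{-1/2}\|g\|_2 .
\]
Integrating against $s^{m-1}e^{-s}ds$ shows that $V(\cdot,t)^{1/2}(I+t^2\LL)^{-m}$ maps $L^2$ to $L^\infty$, uniformly in $t$. Its adjoint maps $L^1$ to $L^2$. Factoring $(I+t^2\LL)^{-m}$ out of $F_t$ on both sides, we find that $F_t$ has a kernel with
\begin{equation}\label{diag}
|F_t(x,y)|\lesssim\frac{\sup_\xi(1+\xi^2)^{2m}|F(\xi)|}{V(x,t)^{1/2}V(y,t)^{1/2}} .
\end{equation}
Since $F_t=\frac1{2\pi}\int\widehat F(s)\cos(st\sqrt\LL)\,ds$, the kernel vanishes for $d(x,y)>\Lambda t/2$ if $\widehat F$ is supported in $|s|\le\Lambda/(2\kappa)$. This proves the lemma for $F\in\BB$.

For general $F$, take an even smooth $\eta$ supported in $|s|\le1/(2\kappa)$ and equal to $1$ near $0$. For $\Lambda=1,2,4,\dots$, replacing $\widehat F$ by $(1-\eta(\cdot/\Lambda))\widehat F$ does not change the kernel where $\Lambda t/2<d(x,y)\le\Lambda t$. It makes the numerator in \eqref{diag} $O(\Lambda^{-N})$ for every $N$, which gives the required decay.
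\end{proof}

\subsection{A reproducing formula}

\begin{prop}\label{prop-formula}
There are $\Phi,\Psi\in\BB$ such that $\Theta^j(\xi):=\xi^{-2j}\Psi(\xi)$ belongs to $\BB$ for $0\le j\le M$ and, for every $f\in L^2(X)$,
\begin{equation}\label{formula}
-t\partial_t(\Phi_tu_t)=\Psi_tu_t,\qquad \lim_{t\to0}\Phi_tu_t=f\quad\text{in }L^2(X).
\end{equation}
\end{prop}

\begin{proof}
Take $F\in\BB$ with $F(0)=1$, and let $P$ be the Taylor polynomial of order $2M-2$ at $0$ of the even function $e^{\xi^2}/F(\xi)$. Put
\[
\Phi=PF,\qquad\Psi(\xi)=2\xi^2\Phi(\xi)-\xi\Phi'(\xi).
\]
Both belong to $\BB$, and
\[
\Phi(\xi)e^{-\xi^2}=1+O(\xi^{2M}),\qquad-\xi\big(\Phi(\xi)e^{-\xi^2}\big)'=\Psi(\xi)e^{-\xi^2}.
\]
The spectral theorem gives \eqref{formula}. Also $\Psi$ vanishes to order $2M$ at $0$, so $\Theta^j$ is entire and lies in $\BB$ by the Paley--Wiener theorem.
\end{proof}

Given $f$, we let $\epsilon\to0$ from now on along a fixed sequence for which $\Phi_\epsilon u_\epsilon\to f$ almost everywhere. For $1$-Lipschitz functions $\sigma,\tau:X\to[0,\infty)$, not necessarily ordered, define
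\[
E(\sigma,\tau)=\{(y,t):\sigma(y)<t\le\tau(y)\}.
\]
For such a region $E$ put
\[
\Pi^\epsilon_E(x)=\int_\epsilon^\infty\Psi_t\big[\chi_E(\cdot,t)u_t\big](x)\,\frac{dt}t .
\]
The following estimate is the heart of the proof.

\begin{lem}\label{lem-graph}
Let $E=E(\sigma,\tau)$. The limit $\Pi_E=\lim_{\epsilon\to0}\Pi_E^\epsilon$ exists almost everywhere and vanishes where $\tau=0$. Moreover $|\Pi^\epsilon_E|\lesssim\sup_E|u|$, uniformly in $\epsilon$, $\sigma$ and $\tau$.
\end{lem}

\begin{proof}
Fix $x$. By \eqref{local}, the integrand and $\Phi_tu_t(x)$ involve only the slice $S_t=\{(y,t):d(x,y)\le t/2\}$. On this slice $\sigma$ and $\tau$ differ from $\sigma(x)$ and $\tau(x)$ by at most $t/2$. Hence
\begin{equation}\label{slices}
\begin{aligned}
&S_t\subset E&&\text{if}\quad 2\sigma(x)<t<\tfrac23\tau(x),\\
&S_t\cap E=\emptyset&&\text{unless}\quad\tfrac23\sigma(x)<t\le2\tau(x).
\end{aligned}
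\end{equation}
On the first interval the integrand is $-t\partial_t(\Phi_tu_t)(x)$, and $|\Phi_tu_t(x)|\lesssim\sup_E|u|$. So the integral over any subinterval is $\lesssim\sup_E|u|$. All other contributing $t$ lie in
\[
(\tfrac23\sigma(x),2\sigma(x)]\cup[\tfrac23\tau(x),2\tau(x)].
\]
This set has $dt/t$-measure at most $2\log3$, and the integrand is $\lesssim\sup_E|u|$ by \eqref{local}. This proves the bound.

If $\tau(x)=0$ the integrand vanishes for all $t$, and if $\sigma(x)>0$ it vanishes for small $t$. Otherwise it equals $-t\partial_t(\Phi_tu_t)(x)$ for small $t$, and the limit exists because $\Phi_\epsilon u_\epsilon(x)\to f(x)$.
\end{proof}

\section{Maximal function characterizations for the spaces related to $\LL$}\label{sec-L}

\subsection{From the radial to the nontangential maximal function}

\begin{prop}\label{prop-radial}
For a constant $T\in(0,\infty]$ and $f\in L^2(X)$ we have $\|f^*_{\LL,T}\|_p\lesssim\|f^+_{\LL,T}\|_p$.
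\end{prop}

\begin{proof}
Let $f^+=f^+_{\LL,T}$, $\theta=p/2$, $N=(2n+1)/\theta$ and
\[
U(x)=\sup_{0<t<T}\ \sup_{y\in X}\ w_t(x,y)^{-N}|u(y,t)| .
\]
Then $f^*_{\LL,T}\le2^NU$, and $U<\infty$ almost everywhere by \eqref{G3}. For $t<T$,
\[
|u(z,t/2)|\le f^+(z)^\theta\big(2^Nw_t(x,z)^NU(x)\big)^{1-\theta}.
\]
Since $u_t=e^{-3t^2\LL/4}u_{t/2}$, it follows from \eqref{G1} that
\begin{align*}
w_t(x,y)^{-N}|u(y,t)|&\lesssim\int_XG^N_t(x,z)|u(z,t/2)|\,d\mu(z)\\
&\lesssim U(x)^{1-\theta}\int_XG_t^{2n+1}(x,z)f^+(z)^\theta\,d\mu(z).
\end{align*}
By \eqref{G2} we get $U^\theta\lesssim\MM((f^+)^\theta)$ almost everywhere. Now use the boundedness of $\MM$ on $L^2(X)$.
\end{proof}

\subsection{The atomic decomposition}
Theorem \ref{thm1} needs only the case $\rho\equiv1$ of the next proposition. In that case the function $\ell$ in the proof is the constant $1/2$.

\begin{prop}\label{prop-atomic}
Let $\rho$ be a critical function and $M\ge1$. If $f\in L^2(X)$ and $f^*_{\LL,\rho}\in L^p(X)$, then $f=\sum\lambda_ja_j$ in $L^2(X)$, where the $a_j$ are $(p,\infty,M)_{\LL,\rho}$-atoms and $\sum|\lambda_j|^p\lesssim\|f^*_{\LL,\rho}\|_p^p$.
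\end{prop}

\begin{proof}
The function $\ell(y)=\frac12\inf_x(\rho(x)+d(x,y))$ is $1$-Lipschitz, and $\rho\le2C_\rho\ell$ by \eqref{critical}. Put
\[
D=E(0,\ell),\qquad \NN(x)=\sup_{\substack{(y,t)\in D\\ d(x,y)<t}}|u(y,t)|,\qquad\nu(y,t)=\inf_{B(y,t)}\NN .
\]
If $d(x,y)<t\le\ell(y)$, then $2t<\rho(x)+t$. Hence $\NN\le f^*_{\LL,\rho}$. Clearly $\NN$ is lower semicontinuous, and $|u|\le\nu$ on $D$.

Let $g=f-\Pi_D$. By \eqref{formula} and \eqref{slices}, with $s=\ell(x)/2$,
\[
g(x)=\Phi_su_s(x)-\int_s^{4s}\Psi_t\big[\chi_D(\cdot,t)u_t\big](x)\,\frac{dt}t .
\]
Every value $u(y,t)$ involved here has $(y,t)\in D$ and $B(y,t)\supset B(x,s/2)$. Therefore
\begin{equation}\label{top}
|g(x)|\lesssim\nu(x,\ell(x)/4).
\end{equation}

\emph{Step 1: The regions.} For $i\in\mathbb Z$ let
\[
O_i=\{\NN>2^i\},\qquad\tau_i=\min\{\ell,d(\cdot,X\setminus O_i)\},\qquad E_i=E(\tau_{i+1},\tau_i),
\]
with $d(\cdot,\emptyset)=\infty$. As $O_i$ is open, $\{\tau_i>0\}=O_i$. A point $(y,t)\in D$ lies in $E_i$ exactly when $i$ is the largest integer with $B(y,t)\subset O_i$. So the $E_i$ are disjoint and, since $\mu(O_i)\to0$ as $i\to\infty$,
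\begin{equation}\label{nu}
\nu\le2^{i+1}\ \text{ on }E_i,\qquad\nu=0\ \text{ on }D\setminus\textstyle\bigcup_iE_i .
\end{equation}
Apply Lemma \ref{lem-cover} to $\tau_i$ to get $x_{ik}$ and $r_{ik}$, $k=1,2,\dots$. Set
\[
h_{ik}=\big(5r_{ik}-d(\cdot,x_{ik})\big)_+,\qquad
E_{ik}=E\big(\max\{\tau_{i+1},h_{i1},\dots,h_{i,k-1}\},\ \min\{\tau_i,h_{ik}\}\big).
\]
Thus $E_{ik}$ consists of the $(y,t)\in E_i$ for which $k$ is the first index with $t\le h_{ik}(y)$. By Lemma \ref{lem-cover} these sets partition $E_i$. Define
\[
Q_{ik}=\{x:(x,\ell(x)/4)\in E_{ik}\},\qquad f_{ik}=\Pi_{E_{ik}}+g\chi_{Q_{ik}} .
\]
The sets $Q_{ik}\subset O_i$ are disjoint. By \eqref{top} and \eqref{nu}, $|g|\lesssim2^i$ on $Q_{ik}$, and $g=0$ outside their union. Lemma \ref{lem-graph} applies both to $E_{ik}$ and to
\[
E_{i1}\cup\dots\cup E_{iK}=E\big(\tau_{i+1},\ \min\{\tau_i,\max_{k\le K}h_{ik}\}\big).
\]
Since $|u|\le2^{i+1}$ on $E_i$, it gives
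\begin{equation}\label{size}
|f_{ik}|\lesssim2^i,\qquad\Big|\sum_{k\le K}f_{ik}\Big|\lesssim2^i\chi_{O_i}.
\end{equation}

\emph{Step 2: The pieces are multiples of atoms.} Let $B_{ik}=B(x_{ik},40C_\rho r_{ik})$. On $E_{ik}$ we have $t+d(y,x_{ik})\le5r_{ik}$, so $f_{ik}$ vanishes outside $B(x_{ik},5r_{ik})$. If $Q_{ik}$ contains a point $x$, then
\[
\ell(x_{ik})\le\ell(x)+d(x,x_{ik})\le20r_{ik}.
\]
In this case the radius of $B_{ik}$ is at least $\rho(x_{ik})$, and no cancellation is required.

If $Q_{ik}=\emptyset$, consider
\[
b_j^\epsilon=\int_\epsilon^{5r_{ik}}t^{2j}\,\Theta^j_t\big[\chi_{E_{ik}}(\cdot,t)u_t\big]\frac{dt}t,\qquad0\le j\le M .
\]
These functions vanish outside $B(x_{ik},5r_{ik})$, and $\LL^{M-j}b^\epsilon_M=b^\epsilon_j$. For $j\ge1$, \eqref{local} shows that $b_j^\epsilon$ converges uniformly to a function $b_j$ with $|b_j|\lesssim2^ir_{ik}^{2j}$. By Lemma \ref{lem-graph}, $b_0^\epsilon$ converges boundedly almost everywhere to $b_0=f_{ik}$. All these limits therefore hold in $L^2(X)$. The powers of $\LL$ are closed, so $b_M\in\mathcal D(\LL^M)$ and $\LL^{M-j}b_M=b_j$.

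In both cases $f_{ik}$ is $\lambda_{ik}=C2^i\mu(B_{ik})^{1/p}$ times a $(p,\infty,M)_{\LL,\rho}$-atom on $B_{ik}$. For each $i$ the balls $B(x_{ik},r_{ik}/2)$ are disjoint subsets of $O_i$, whence
\[
\sum_{i,k}\lambda_{ik}^p\lesssim\sum_i2^{ip}\mu(O_i)\lesssim\|\NN\|_p^p\le\|f^*_{\LL,\rho}\|_p^p .
\]

\emph{Step 3: Convergence.} We claim that $\sum_{i,k}\Pi_{E_{ik}}(x)=\Pi_D(x)$ for almost every $x$. Each term is an integral of $\Psi_t(x,y)u(y,t)\,d\mu(y)\,dt/t$ over a part of the cone $\{(y,t)\in D:d(x,y)\le t/2\}$. On this cone $|u|\le\NN(x)$ and $t\le2\ell(x)$. If $\NN(x)=0$, all terms vanish.

If $0<\NN(x)<\infty$, choose $i$ with $x\in O_i\setminus O_{i+1}$, and then the first $k$ with $h_{ik}(x)>0$. At $x$ the lower function defining $E_{ik}$ is zero and the upper one is positive. By \eqref{slices}, a tip $\{t<t_0\}$ of the cone lies in this single $E_{ik}$. On the rest of the cone the integral converges absolutely, and $u=0$ on $D\setminus\bigcup E_{ik}$ by \eqref{nu}. The claim follows by countable additivity, with absolute convergence of the sum.

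Thus $\sum f_{ik}=\Pi_D+g=f$ almost everywhere. Enumerate the pairs $(i,k)$ so that, for each $i$, the indices $k$ appear in increasing order. By \eqref{size} every partial sum is dominated by a constant times
\[
\sum_i2^i\chi_{O_i}\le2\NN\lesssim\MM f\in L^2(X).
\]
Hence the series converges in $L^2(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
It remains to estimate the radial maximal function of an atom. Let $B$ be a ball, $z\in B$ and $R=d(x,x_B)\ge4r_B$. Then $d(x,z)\ge R/2$ and $V(x_B,R)\lesssim w_t(x,z)^nV(z,t)$. So for every $\gamma>0$,
\begin{equation}\label{far}
G_t^{n+\gamma}(x,z)\lesssim\frac{(t/R)^\gamma}{V(x_B,R)} .
\end{equation}

\begin{lem}\label{lem-atoms}
Let $Tf=f^+_{\LL,\rho}$ with $\rho:X\to(0,\infty]$, and let $\gamma>n(\frac1p-1)$. Suppose that every atom $a$ in one of the classes of Section \ref{sec-main}, with ball $B$, satisfies
\begin{equation}\label{decay}
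Ta(x)\lesssim\Big(\frac{r_B}R\Big)^\gamma\frac{\mu(B)^{1-1/p}}{V(x_B,R)}\qquad\text{for }R=d(x,x_B)\ge4r_B .
\end{equation}
Then $\|Tf\|_p$ is at most a constant times the atomic quasi-norm of $f$.
\end{lem}

\begin{proof}
We have $Ta\lesssim\MM a$, and $\MM$ is of weak type $(q,q)$ with $q>p$. Kolmogorov's inequality gives $\int_{4B}(Ta)^p\,d\mu\lesssim\mu(B)^{1-p/q}\|a\|_q^p\le1$. By \eqref{decay} and \eqref{doubling}, the integral over $2^{j+1}B\setminus2^jB$, $j\ge2$, is $\lesssim2^{-j(\gamma p-n(1-p))}$. Hence $\|Ta\|_p\lesssim1$. If $f=\sum\lambda_ja_j$ in $L^2(X)$, then $Tf\le\sum|\lambda_j|Ta_j$, because $\widetilde p_t(x,\cdot)\in L^2(X)$. So $\|Tf\|_p^p\lesssim\sum|\lambda_j|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We check \eqref{decay} with $\gamma=2M$ for a $(p,q,M)_\LL$-atom $a$. If $r_B\ge1$, it follows from \eqref{G1} and \eqref{far}, since $t<1\le r_B$ and $\|a\|_1\le\mu(B)^{1-1/p}$. If $r_B<1$, then
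\[
e^{-t^2\LL}a=t^{-2M}F_tb,\qquad F(\xi)=\xi^{2M}e^{-\xi^2},\qquad\|b\|_1\le r_B^{2M}\mu(B)^{1-1/p},
\]
and it follows from Lemma \ref{lem-kernel} and \eqref{far}. Every $(p,\infty,M)_\LL$-atom is a $(p,q,M)_\LL$-atom. Hence Proposition \ref{prop-atomic}, Proposition \ref{prop-radial} and Lemma \ref{lem-atoms} give, in turn,
\[
\|f\|_{h^{p,q}_{\LL,at,M}}\lesssim\|f^*_\LL\|_p\lesssim\|f^+_\LL\|_p\lesssim\|f\|_{h^{p,q}_{\LL,at,M}},\qquad f\in L^2(X).\qedhere
\]
\end{proof}

\section{Maximal function characterizations for the spaces related to critical functions}\label{sec-rho}

Let $\rho$ be a critical function. We shall use the bound
\begin{equation}\label{lower}
\frac1{\rho(z)}\le\frac{C_\rho^{k_0+1}}{\rho(x)}\Big(1+\frac{d(x,z)}{\rho(x)}\Big)^{k_0}.
\end{equation}
It is trivial if $\rho(z)\ge\rho(x)$. Otherwise \eqref{critical} gives $\rho(x)^{k_0+1}\le C_\rho^{k_0+1}\rho(z)(\rho(x)+d(x,z))^{k_0}$, which is \eqref{lower}.

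We first extend Proposition \ref{prop-radial}. An extra factor in the weight accounts for the points $(z,t)$ with $t\ge\rho(z)$.

\begin{prop}\label{prop-radial2}
Under {\rm(A1)} and {\rm(A2)}, $\|f^*_{\LL,\rho}\|_p\lesssim\|f^+_{\LL,\rho}\|_p$ for $f\in L^2(X)$.
\end{prop}

\begin{proof}
Let $f^+=f^+_{\LL,\rho}$, $\theta=p/2$ and $N=(2n+1)/\theta$. Fix $x$ with $\MM f(x)<\infty$, and denote the right side of \eqref{lower} by $\omega(z)$. Put
\[
W(y,t)=w_t(x,y)^N\big(1+t\omega(y)\big)^{N+1},\qquad U=\sup_{0<t<\rho(x)}\ \sup_{y\in X}\frac{|u(y,t)|}{W(y,t)} .
\]
Then $f^*_{\LL,\rho}(x)\lesssim U$, and $U<\infty$ by \eqref{G3}. For $t<\rho(x)$ we have $\omega(z)\le w_t(y,z)^{k_0}\omega(y)$, so $W(z,t)\le w_t(y,z)^{N+k_0(N+1)}W(y,t)$. Let $0<\alpha\le1/2$ be rational. From $u_t=e^{-(1-\alpha^2)t^2\LL}u_{\alpha t}$ and \eqref{G1} we get
\begin{equation}\label{weighted}
\frac{|u(y,t)|}{W(y,t)}\le C\int_XG_t^{2n+1}(y,z)\frac{|u(z,\alpha t)|}{W(z,t)}\,d\mu(z),
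\end{equation}
with $C$ independent of $\alpha$.

If $\alpha t\omega(z)\ge1$, then $1+\alpha t\omega(z)\le2\alpha(1+t\omega(z))$. Since $w_{\alpha t}\le\alpha^{-1}w_t$, this gives $W(z,\alpha t)\le2^{N+1}\alpha W(z,t)$. The quotient under the integral is then at most $2^{N+1}\alpha U$.

Otherwise $\alpha t<\rho(z)$, so $|u(z,\alpha t)|$ is bounded both by $f^+(z)$ and by $\alpha^{-N}UW(z,t)$. The quotient is then at most $\alpha^{-N}U^{1-\theta}f^+(z)^\theta w_t(x,z)^{-2n-1}$.

Insert these bounds into \eqref{weighted}, using $G^{2n+1}_t(y,z)\le1/V(z,t)$ with the second. By \eqref{G2},
\[
U\le C\alpha U+C\alpha^{-N}U^{1-\theta}\MM\big((f^+)^\theta\big)(x).
\]
Fix $\alpha$ with $C\alpha\le1/2$. Then $f^*_{\LL,\rho}(x)^\theta\lesssim\MM((f^+)^\theta)(x)$, and the $L^2$-boundedness of $\MM$ finishes the proof.
\end{proof}

Next we convert operator atoms into $(p,\infty,\rho)$-atoms. The chain of normalized characteristic functions used below is the familiar device from the theory of molecules \cite{CW}.

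\begin{prop}\label{prop-convert}
Let $H$ be an operator satisfying {\rm(A1)} and {\rm(A2)} whose heat kernel $k_t$ obeys
\begin{equation}\label{mass}
\Big|1-\int_Xk_t(x,y)\,d\mu(y)\Big|\lesssim\Big(\frac{\sqrt t}{\rho(x)}\Big)^\delta
\end{equation}
for some $\delta>0$. If $p>\frac n{n+\delta}$, then $\|f\|_{h^{p,q}_{at,\rho}}\lesssim\|f^*_{H,\rho}\|_p$ for $f\in L^2(X)$.
\end{prop}

\begin{proof}
It suffices to treat $q=\infty$. Expand $f=\sum\lambda_ja_j$ by Proposition \ref{prop-atomic}, applied to $H$ with $M=1$. Atoms with $r_B\ge\rho(x_B)$ are already $(p,\infty,\rho)$-atoms. Let $a=Hb$ be an atom with $r=r_B<\rho(x_B)$, and let $J$ be the least integer with $2^Jr\ge\rho(x_B)$.

By \eqref{lower}, $\rho\gtrsim\rho(x_B)$ on $B$. So for bounded $\phi$ supported in $B$, self-adjointness and \eqref{mass} give
\[
\Big|\int_X(\phi-e^{-sH}\phi)\,d\mu\Big|\lesssim2^{-J\delta}\|\phi\|_1,\qquad0<s\le r^2 .
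\]
Integrating the identity
\[
r^2a=\int_0^{r^2}(a-e^{-sH}a)\,ds+(b-e^{-r^2H}b)
\]
over $X$, we find that $I=\int a\,d\mu$ satisfies $|I|\lesssim2^{-J\delta}\mu(B)^{1-1/p}$. With $e_m=\chi_{2^mB}/\mu(2^mB)$, write
\begin{equation}\label{chain}
a=(a-Ie_0)+\sum_{m=1}^JI(e_{m-1}-e_m)+Ie_J .
\end{equation}
All terms but the last have integral zero, and the last needs no cancellation. The first is twice a $(p,\infty,\rho)$-atom. Each later term, with ball $2^mB$, is a multiple of such an atom with coefficient
\[
\lesssim|I|\,\mu(2^mB)^{1/p-1}\lesssim2^{-m(\delta-n(1/p-1))}.
\]
The $p$-th powers of these coefficients have bounded sum.

Finally, the proper partial sums of \eqref{chain} are $a-Ie_m$, and $\|a-Ie_m\|_2\le2\|a\|_2$. As $\|\lambda_ja_j\|_2\to0$, substituting \eqref{chain} into $\sum\lambda_ja_j$ preserves convergence to $f$ in $L^2(X)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3}}
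By (A4), condition \eqref{mass} holds for $H=\LL$ and $\delta=\delta_1$. Propositions \ref{prop-convert} and \ref{prop-radial2} give
\[
\|f\|_{h^{p,q}_{at,\rho}}\lesssim\|f^*_{\LL,\rho}\|_p\lesssim\|f^+_{\LL,\rho}\|_p .
\]
By Lemma \ref{lem-atoms}, it remains to check \eqref{decay} with $\gamma=\delta_1$ for a $(p,q,\rho)$-atom $a$. Let $R=d(x,x_B)\ge4r_B$.

If $r_B\ge\rho(x_B)/4$, then \eqref{critical} gives $(t/R)^{k_0+1}\lesssim r_B/R$ for $t<\rho(x)$. So \eqref{decay} follows from \eqref{far} with exponent $(k_0+1)\delta_1$.

If $r_B<\rho(x_B)/4$, then self-adjointness, the cancellation of $a$, (A3) and \eqref{far} give, for all $t>0$,
\begin{equation}\label{cancel}
\begin{aligned}
|e^{-t^2\LL}a(x)|&\le\int_B|\widetilde p_{t^2}(z,x)-\widetilde p_{t^2}(x_B,x)|\,|a(z)|\,d\mu(z)\\
&\lesssim\Big(\frac{r_B}t\Big)^{\delta_1}G_t^{n+\delta_1}(x,x_B)\|a\|_1\lesssim\Big(\frac{r_B}R\Big)^{\delta_1}\frac{\mu(B)^{1-1/p}}{V(x_B,R)} .
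\end{aligned}
\end{equation}
This proves Theorem \ref{thm3}.

Theorem \ref{thm2} is the case $\rho\equiv1$. Indeed, every $(p,q)$-atom is then a $(p,q,\rho)$-atom, and every $(p,q,\rho)$-atom on $B$ is a bounded multiple of a $(p,q)$-atom on $5B$. \qed

\subsection{Proof of Theorem \ref{thm4}}
By (B1), the operator $L$ satisfies (A1) and (A2). By (A4) and (B2), it satisfies \eqref{mass} with $\delta=\delta_0$. Propositions \ref{prop-convert} and \ref{prop-radial}, applied to $L$, give
\[
\|f\|_{h^{p,q}_{at,\rho}}\lesssim\|f^*_{L,\rho}\|_p\le\|f^*_{L,\infty}\|_p\lesssim\|f^+_{L,\infty}\|_p .
\]
To close the chain we check \eqref{decay} for $Ta=a^+_{L,\infty}$ and $\gamma=\delta_0$, where $a$ is a $(p,q,\rho)$-atom and $R=d(x,x_B)\ge4r_B$.

If $r_B\ge\rho(x_B)/4$, then $\rho(z)\lesssim r_B$ for $z\in B$ by \eqref{critical}. So (B1) gives $|p_{t^2}(x,z)|\lesssim(r_B/t)^{\delta_0}G_t^{n+\delta_0}(x,z)$, and \eqref{decay} follows from \eqref{far}.

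If $r_B<\rho(x_B)/4$, then $d(x_B,z)\le\min\{R/4,\rho(x_B)\}$ for $z\in B$. By (B3), the computation \eqref{cancel} holds with $q_{t^2}$ and $\delta_3$ in place of $\widetilde p_{t^2}$ and $\delta_1$. Adding the two estimates gives \eqref{decay}. Lemma \ref{lem-atoms}, applied to $L$, completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BDL} T. A. Bui, X. T. Duong and F. K. Ly, \emph{Maximal function characterizations for new local Hardy type spaces on spaces of homogeneous type}, Trans. Amer. Math. Soc. 370 (2018); arXiv:1609.00176.

\bibitem{BDL2} T. A. Bui, X. T. Duong and F. K. Ly, \emph{Maximal function characterizations for Hardy spaces on spaces of homogeneous type with finite measure and applications}, J. Funct. Anal. 278 (2020); arXiv:1804.01347.

\bibitem{C} A. P. Calder\'on, \emph{An atomic decomposition of distributions in parabolic $H^p$ spaces}, Adv. Math. 25 (1977), 216--225.

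\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. 83 (1977), 569--645.

\bibitem{CS} T. Coulhon and A. Sikora, \emph{Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem}, Proc. Lond. Math. Soc. 96 (2008), 507--544.

\bibitem{DKKP} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev, \emph{Hardy spaces associated with non-negative self-adjoint operators}, Studia Math. 239 (2017); arXiv:1409.0424.

\bibitem{DZ} J. Dziuba\'nski and J. Zienkiewicz, \emph{$H^p$ spaces for Schr\"odinger operators}, Banach Center Publ. 56 (2002), 45--53.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

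\bibitem{Go} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. 46 (1979), 27--42.

\bibitem{HYY} Z. He, D. Yang and W. Yuan, \emph{Real-variable characterizations of local Hardy spaces on spaces of homogeneous type}, arXiv:1908.01911.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan, \emph{Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, Mem. Amer. Math. Soc. 214 (2011), no. 1007.

\bibitem{LZ} X. Lin and X. Zhu, \emph{Local Hardy spaces associated with operators and ball quasi-Banach function spaces on doubling metric measure spaces and their applications}, arXiv:2608.19038.

\bibitem{SY1} L. Song and L. Yan, \emph{A maximal function characterization for Hardy spaces associated to nonnegative self-adjoint operators satisfying Gaussian estimates}, Adv. Math. 287 (2016); arXiv:1503.03624.

\bibitem{SY2} L. Song and L. Yan, \emph{Maximal function characterizations for Hardy spaces associated to nonnegative self-adjoint operators on spaces of homogeneous type}, J. Evol. Equ. 18 (2018); arXiv:1605.07701.

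\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{W} J. M. Wilson, \emph{On the atomic decomposition for Hardy spaces}, Pacific J. Math. 116 (1985), 201--207.

\bibitem{YZ} D. Yang and Y. Zhou, \emph{Localized Hardy spaces $H^1$ related to admissible functions on RD-spaces and applications to Schr\"odinger operators}, Trans. Amer. Math. Soc. 363 (2011), 1197--1239.

\end{thebibliography}

\end{document}
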